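\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\id}{{\rm id}}
\newcommand{\Nid}{\mathcal N_{\id}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\artanh}{artanh}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[Minimal transitive factorizations and the Potts model]{Minimal transitive factorizations,\\ complete multipartite graphs, and the Potts model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count minimal transitive factorizations of the identity in $S_n$ together with a coloring of the $n$ letters. The generating function satisfies the WDVV equations, which yield a Kontsevich-type recursion for the number of factorizations supported on any complete multipartite graph. We also refine Hurwitz's count $n^{n-3}(2n-2)!$ to an explicit formula for the sum of the Tutte polynomials of all these factorizations. This solves the $Q$-state Potts model on them for every real $Q>0$: we obtain the critical point, the exact order parameter, and the asymptotics of the partition function at every ferromagnetic temperature.
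\end{abstract}
\maketitle

\section{Introduction}

Hurwitz \cite{Hu} found that the identity in $S_n$ has $n^{n-3}(2n-2)!$ factorizations into $2n-2$ transpositions that generate the whole group. No shorter factorization of this kind exists, and these are called \emph{minimal transitive factorizations}. They encode the rational functions of degree $n$ with prescribed simple critical values. Goulden and Jackson \cite{GJ} proved the formula for every cycle type with generating functions, and Duchi, Poulalhon, and Schaeffer \cite{DPS} proved it bijectively, viewing factorizations as labeled planar maps.

Much less is known once the transpositions are treated unequally. Let $\Nid(G)$ count the minimal transitive factorizations of the identity all of whose factors are edges of a graph $G$. For factorizations of long cycles, the corresponding problem is solved by the matrix-tree theorem \cite{De,BZ}. For the identity, Irving and Rattan \cite{IR}, extending work of Pak \cite{Pak}, treated the star. Recently Li and Liu \cite{LL} expressed $\Nid(G)$, for quasi-threshold $G$, as a sum with as many terms as $G$ has spanning trees. They asked for formulas that are easier to evaluate, and they conjectured closed forms for three families of complete multipartite graphs. They also observed that their trees occur in Gromov--Witten theory, with no known explanation.

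Our first result shows that for complete multipartite graphs these numbers obey the basic equations of genus $0$ Gromov--Witten theory, the WDVV equations (Theorem~\ref{thm:wdvv}). In combinatorial terms this gives the following. For a graph $G$ on $n$ vertices, put $h(G)=\Nid(G)/(2n-2)!$.

\begin{theorem}\label{thm:rec}
Let $G$ be a complete multipartite graph on a vertex set $V$, and let $A\ne B$ be two of its parts. Write $a_S=|S\cap A|$ and $b_S=|S\cap B|$. Then
\[
|A|\,|B|\,(|A|+|B|)\,h(G)=\sum_{S\sqcup T=V} e(S,T)\,a_Sb_T\,(a_Sb_T-a_Tb_S)\,h(G[S])\,h(G[T]),
\]
where $(S,T)$ ranges over ordered pairs of nonempty sets and $e(S,T)$ is the number of edges between them.
\end{theorem}

Like Kontsevich's recursion for rational plane curves \cite{KM}, this determines all the numbers from trivial initial data: $h=1$ for a single vertex, and $h=0$ for larger edgeless graphs. Quadratic recursions for ordinary Hurwitz numbers, the case $G=K_n$, appear in \cite{Va,Zv}.

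A factorization $f=(t_1,\dots,t_{2n-2})$ defines a multigraph $\mathcal G_f$ on $[n]$ with edges $t_i$. Being supported on a complete multipartite graph means that a given coloring of $\mathcal G_f$ is proper. This leads to a more general problem. For $E\subseteq[2n-2]$, call the edges $t_i$ with $i\in E$ \emph{open}, and call the components of the spanning subgraph that they form \emph{clusters}. Define
\[
Z_n(Q,v)=\sum_f\ \sum_{E\subseteq[2n-2]} Q^{\#\text{clusters}}\,v^{|E|},
\]
where $f$ ranges over the minimal transitive factorizations of the identity in $S_n$. The inner sum is the partition function of the $Q$-state Potts model on $\mathcal G_f$ \cite{FK}. It is the Tutte polynomial up to a change of variables, and at $v=-1$ it is the chromatic polynomial.

For ordinary planar maps, such sums have been studied since Tutte's work on chromatic sums \cite{Tu} and Kazakov's solution of the Ising model \cite{Ka}. See \cite{BBG,BBM} for general $Q$, and Berestycki and Da Silva \cite{BDS} for the criticality of the self-dual point when $Q<4$. Those results do not cover factorizations, where a map is counted with a nonlocal weight, its number of admissible edge labelings. We know of no earlier solution in this setting, even for $Q=2$. The answer turns out to be explicit. Put $\nu=\sqrt Q$ and
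\begin{equation}\label{eq:tau}
\tau(\nu,y)=\sum_{p\ge0}\nu^p\sum_{k_1>\dots>k_p\ge1}\ \prod_i\frac{k_i^{2k_i}y^{k_i}}{2\,k_i!^2}\prod_{i<j}\Big(\frac{k_i-k_j}{k_i+k_j}\Big)^2,
\qquad \xi(y)=\log\frac{\tau(\nu,y)}{\tau(-\nu,y)}.
\end{equation}

\begin{theorem}\label{thm:tutte}
For all $n\ge1$, $Q>0$, and $v\neq0$,
\[
Z_n(Q,v)=\frac{n!\,(2n-2)!}{2n^3}\,\nu v^{n-1}\,[y^n]\,\sinh(2\xi)\,e^{nR(y)},
\]
where
\[
R(y)=\int_0^y\Big(1-\cosh2\xi+\frac{Q+v^2}{2\nu v}\sinh2\xi\Big)\frac{dy}{y}.
\]
\end{theorem}

From this solution we derive the phase diagram.

\begin{theorem}\label{thm:phase}
Suppose that $Q>0$ and $v>0$, or that $Q\ge2$ is an integer and $-1\le v<0$.
\begin{enumerate}
\item[(a)] There are constants $C,x_c>0$ depending on $Q$ and $v$ such that
\[
\frac{Z_n(Q,v)}{n!\,(2n-2)!}\sim C\,x_c^{-n}\cdot
\begin{cases}
n^{-7/2}&\text{if } v\ne\sqrt Q,\\
n^{-3-(1-2\kappa)/(1+2\kappa)}&\text{if } v=\sqrt Q=2\sin\pi\kappa,\ 0<\kappa<\frac12,\\
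n^{-3}(\log n)^{-2}&\text{if } v=\sqrt Q=2,\\
n^{-8/3}&\text{if } v=\sqrt Q>2.
\end{cases}
\]
\item[(b)] Let $v>0$, and choose $(f,E)$ with probability proportional to its term in $Z_n(Q,v)$. Then
\[
\lim_{n\to\infty}\mathbb P(1\text{ and }2\text{ lie in the same cluster})=\max\{0,\,1-Q/v^2\}.
\]
\end{enumerate}
\end{theorem}

For $Q\le4$ the critical exponents are those predicted for two-dimensional quantum gravity \cite{KPZ}; for instance, we get $n^{-10/3}$ at $Q=2$ and $n^{-16/5}$ at $Q=3$. The case $Q>4$ is less expected. There, ordinary self-dual maps converge to the Brownian tree \cite{OAI}, which would suggest the exponent $-5/2$ rather than $-8/3$. Part (b) shows that the transition is continuous for every $Q$. As further consequences, we prove the three closed formulas conjectured in \cite{LL} and find the exponential growth rate of $\Nid$ for Tur\'an graphs.

The proofs begin by sorting a factorization with Hurwitz moves, as Li and Liu do. We sort it into just two pieces, which gives a tree of ordinary Hurwitz factorizations. Marking three vertices of this tree writes the third derivatives of the generating function as a sum of cubes of the entries of one matrix, and a telescoping sum shows that this matrix is a Lorentz transformation. Theorems~\ref{thm:rec} and~\ref{thm:tutte} both follow from that fact. The sum-of-cubes form is familiar from semisimple Frobenius manifolds \cite{Du,Gi}, and our matrix is of the type produced by the dressing method \cite{MMM}. We use no results from those theories.

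Section~\ref{sec:prelim} collects background and defines the generating function. Section~\ref{sec:trees} introduces cluster trees and the Lorentz matrix. Section~\ref{sec:count} proves the exact formulas, and Section~\ref{sec:phase} proves the asymptotic results. Section~\ref{sec:concl} discusses some remaining questions.

\section{Preliminaries}\label{sec:prelim}

In this section we recall what we need about factorizations and set up one generating function for both of our counting problems.

\subsection{Factorizations and prior enumerative results}

A \emph{factorization} of $\sigma\in S_n$ is a sequence of transpositions with product $\sigma$. It is \emph{transitive} if its multigraph on $[n]$ is connected. The empty factorization in $S_1$ is transitive.

\begin{theorem}[Hurwitz \cite{Hu}, Goulden--Jackson \cite{GJ}]\label{thm:hurwitz}
If $\sigma\in S_m$ has cycle lengths $k_1,\dots,k_d$, then its shortest transitive factorizations have length $m+d-2$, and their number is
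\[
(m+d-2)!\;m^{d-3}\prod_{i=1}^d\frac{k_i^{k_i+1}}{k_i!}.
\]
\end{theorem}

Suppose that $\sigma\in S_n$ has $c$ cycles and that the multigraph of a factorization of $\sigma$ has $\ell$ components. Applying the theorem to each component, we see that the factorization has length at least
\begin{equation}\label{eq:length}
n+c-2\ell,
\end{equation}
with equality exactly when it restricts to a minimal transitive factorization on each component. We also use that $h(G)=1/n!$ when $G$ is a star on $n$ vertices \cite{IR}.

A \emph{Hurwitz move} replaces two consecutive factors $(t,s)$ by $(s,sts)$. It is invertible, and it preserves both the product and transitivity.

\subsection{Colored factorizations}

Fix $r\ge1$ and real numbers $q_j>0$ and $v_j\ne0$ for $j\in[r]$. Set $q_0=v_0=1$, and let $x_0,\dots,x_r$ be indeterminates.

\begin{definition}
A \emph{colored factorization} consists of a minimal transitive factorization $f$ of the identity in some $S_n$, a set $E\subseteq[2n-2]$, and a color in $[r]$ for each cluster. A cluster of color $j$ with $m$ vertices and $l$ open edges has weight $q_jx_j^mv_j^l$. The \emph{weight} of the colored factorization is $x_0^n/(n!\,(2n-2)!)$ times the product of the weights of its clusters. Let $F(x_0,\dots,x_r)$ be the total weight of all colored factorizations.
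\end{definition}

\begin{example}\label{ex:special}
(a) If $r=1$, $q_1=Q$, and $v_1=v$, then $F=\sum_n Z_n(Q,v)\,x^n/(n!\,(2n-2)!)$ with $x=x_0x_1$.

(b) Suppose that every $q_j$ equals $1$. We may first color the letters and then choose $E$ among the monochromatic edges. Summing over $E$ gives the factor $1+v_j$ for each edge with both ends of color $j$. Hence if every $v_j$ equals $-1$, the coefficient of $x_0^n\prod_{j\ge1} x_j^{n_j}/n_j!$ in $F$ is $h(K_{n_1,\dots,n_r})$, where $n=\sum n_j$.
\end{example}

\subsection{Lagrange inversion}

Let $\alpha_1,\alpha_2,\dots$ be power series with $\alpha_k$ divisible by $x_0^k$. Let $s$ be the solution without constant term of $s=\sum_k\alpha_ke^{ks}$, and put $\eta=1-\sum_kk\alpha_ke^{ks}$. Writing $m=k_1+\dots+k_d$ and $\alpha_{\mathbf k}=\alpha_{k_1}\cdots\alpha_{k_d}$, the two usual forms of Lagrange inversion give
\begin{equation}\label{eq:lagrange}
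\sum_{d\ge1}\sum_{\mathbf k}\frac{m^{d-1}}{d!}\alpha_{\mathbf k}=s,\qquad
\sum_{d\ge0}\sum_{\mathbf k}\frac{(c+m)^{d-1}}{d!}\alpha_{\mathbf k}=\frac{e^{cs}}{c},\qquad
\sum_{d\ge0}\sum_{\mathbf k}\frac{(c+m)^{d}}{d!}\alpha_{\mathbf k}=\frac{e^{cs}}{\eta}.
\end{equation}
Here $c>0$ in the second identity, while $c\ge0$ and $0^0=1$ in the third.

\section{Cluster trees}\label{sec:trees}

We now rewrite $F$ as a sum over trees and compute its third derivatives.

\subsection{Cluster trees}

Put
\[
\omega_k=\frac{k^{2k+1}}{k!^2},\qquad \lambda_j=\frac{\sqrt{q_j}}{v_j}\quad(0\le j\le r).
\]

\begin{definition}
A \emph{cluster tree} is a finite tree $T$ with at least one edge, with a color in $\{0,\dots,r\}$ on each vertex and a positive integer \emph{size} on each edge, such that every edge has exactly one end of color $0$. The \emph{color} of an edge is the color of its other end. For a vertex $z$, let $d(z)$ be its degree and $m(z)$ the sum of the sizes of its edges. The \emph{weight} $W(T)$ is the product of
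\begin{itemize}
\item $v_j\,\omega_k\,(x_0x_jv_j)^k$ for each edge of color $j$ and size $k$, and
\item $\lambda_j^2\,m(z)^{d(z)-3}$ for each vertex $z$ of color $j$.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:trees}
One can assign a cluster tree to every colored factorization so that the clusters of color $j$ correspond to the vertices $z$ of color $j$, the cluster at $z$ having $m(z)$ letters. The colored factorizations with tree $T$ have total weight $W(T)/|\Aut T|$.
\end{proposition}

\begin{proof}
Fix $E$. Move the open factors to the front, keeping their order, by Hurwitz moves. The open factors are not changed by this. We get a bijection $f\mapsto f'f''$ of the set of minimal transitive factorizations of the identity, where $f'$ is the subsequence of open factors of $f$. Let $\sigma$ be the product of $f'$, so that $f''$ has product $\sigma^{-1}$. Let $\pi'$ and $\pi''$ be the partitions of $[n]$ into components of $f'$ and $f''$. The blocks of $\pi'$ are the clusters, and we give the blocks of $\pi''$ the color $0$.

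Form a bipartite graph $T$ on the blocks of $\pi'$ and $\pi''$. Each $k$-cycle of $\sigma$ gives an edge of size $k$ between the two blocks containing it. Then $f'f''$ is transitive if and only if $T$ is connected. If $T$ has $c$ edges and $\ell$ vertices, then by \eqref{eq:length} the length of $f'f''$ is at least
\[
2n+2c-2\ell=(2n-2)+2(c-\ell+1).
\]
So $f'f''$ is minimal transitive exactly when $T$ is a tree and $f'$ and $f''$ are minimal transitive on each of their blocks.

Now fix $T$, and let $k_e$ denote its edge sizes. There are $n!/\prod_ek_e$ ways to assign disjoint cycles of the right lengths to the edges. The group $\Aut T$ acts freely on these assignments, and its orbits correspond to the triples $(\sigma,\pi',\pi'')$ with their colors. For each vertex $z$ we then choose a minimal transitive factorization, of length $l(z)=m(z)+d(z)-2$, as counted by Theorem~\ref{thm:hurwitz}. The set $E$ and the ways to shuffle these factorizations into $f'$ and $f''$ give $(2n-2)!/\prod_zl(z)!$ further choices.

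After dividing by $n!\,(2n-2)!$, an edge of size $k$ contributes $(k^{k+1}/k!)^2/k=\omega_k$. A vertex of color $j$ contributes $q_jx_j^{m}v_j^{m+d-2}m^{d-3}$. Distributing the factor $(x_jv_j)^mv_j^d$ over the incident edges gives $W(T)$.
\end{proof}

\begin{example}
For $n=2$ and $r=1$ there are three cluster trees. A single edge of size $2$ contributes $Qvx^2/2$. The two paths with two edges of size $1$ contribute $Q^2x^2/4$ and $Qv^2x^2/4$. This agrees with $Z_2=Q^2+2Qv+Qv^2$.
\end{example}

\subsection{Marked trees}

A \emph{branch} at a vertex of a tree is an edge at that vertex together with everything beyond it. Let $\alpha_{j,k}$ be the sum, over all possible branches at a vertex of color $j$ that start with an edge of size $k$, of the weight of the branch divided by its number of automorphisms. Define $s_j$ and $\eta_j$ from $\alpha_{j,1},\alpha_{j,2},\dots$ as in \eqref{eq:lagrange}. The first identity there gives
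\begin{equation}\label{eq:s}
\lambda_j^2s_j=\sum_T\frac{W(T)}{|\Aut T|}\sum_{z\text{ of color }j}m(z)^2 .
\end{equation}
For $j\ge1$, put $y_j=x_0x_jv_j\,e^{s_0+s_j}$.

\begin{definition}
The \emph{path matrix} $M=(M_{ij})_{0\le i,j\le r}$ has entries
\[
M_{ij}=\delta_{ij}+\sum\frac{\prod_{a=1}^p\sqrt{q_{j_a}}\;\omega_{k_a}\,y_{j_a}^{k_a}}{(k_1+k_2)(k_2+k_3)\cdots(k_{p-1}+k_p)\,k_p}.
\]
The sum is over all cluster trees that are paths, directed from an end of color $i$ to an end of color $j$. The $a$th of the $p$ edges has color $j_a$ and size $k_a$.
\end{definition}

Let $J$ be the diagonal matrix with entries $J_0=1$ and $J_1=\dots=J_r=-1$. The next lemma is the key to all of our exact results.

\begin{lemma}\label{lem:lorentz}
We have $MJM^{\mathsf T}=J$.
\end{lemma}

\begin{proof}
A term of $\sum_jM_{ij}J_jM_{i'j}$ is a path from color $i$ to color $i'$, with $p\ge0$ edges, cut at one of its vertices $a\in\{0,\dots,p\}$. The paths with $p=0$ contribute $J$. Fix a path with $p\ge1$. Its terms have the same numerator. After we also factor out $1/((k_1+k_2)\cdots(k_{p-1}+k_p))$, the term cut at $a$ is $\pm(1/k_a+1/k_{a+1})$, where $1/k_0$ and $1/k_{p+1}$ are read as $0$. The signs alternate, because every second vertex has color $0$. So the sum over $a$ telescopes to $0$.
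\end{proof}

Write $D_i=x_i\,\partial/\partial x_i$. Let $\Phi_{i_1i_2i_3}=D_{i_1}D_{i_2}D_{i_3}F$, except that $\Phi_{iii}=D_i^3F+\lambda_i^2$. These are the third derivatives of $F+\frac16\sum_i\lambda_i^2(\log x_i)^3$ in the variables $\log x_i$.

\begin{proposition}\label{prop:cubes}
We have
\begin{align}
\Phi_{i_1i_2i_3}&=\lambda_{i_1}\lambda_{i_2}\lambda_{i_3}\sum_{j=0}^r\frac{M_{ji_1}M_{ji_2}M_{ji_3}}{\lambda_j\eta_j},\label{eq:cubes}\\
\delta_{ij}+D_is_j&=\frac{\lambda_iM_{ji}}{\lambda_j\eta_j},\label{eq:Ds}\\
\lambda_j\eta_j&=J_j\sum_{i=0}^rM_{ji}J_i\lambda_i.\label{eq:eta}
\end{align}
\end{proposition}

\begin{proof}
The operator $D_i$ multiplies $W(T)$ by the sum of $m(z)$ over the vertices of color $i$. In other words, it marks one such vertex and raises the exponent of $m(z)$ by one. The subtree spanned by three marks consists of a center and three paths from the center to the marks, some of which may have length $0$. Automorphisms of the marked tree fix this subtree. We can therefore sum over the unordered collections of other branches at each of its vertices using \eqref{eq:lagrange}. A vertex of color $j$ contributes
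\begin{itemize}
\item $\lambda_j^2e^{(k+l)s_j}/(k+l)$ if it lies inside a path, between edges of sizes $k$ and $l$;
\item $\lambda_j^2e^{ks_j}/k$ if it is the marked end of a path whose last edge has size $k$;
\item $\lambda_j^2e^{cs_j}/\eta_j$ if it is the center, where $c$ is the total size of its edges in the subtree.
\end{itemize}
When all three marks are at the center, the last expression includes the term $\lambda_j^2$ for a tree without edges. This accounts for the constant in $\Phi_{jjj}$.

The exponentials change each $x_0x_jv_j$ on the subtree into $y_j$. Also $\lambda_0\lambda_jv_j=\sqrt{q_j}$. Hence the paths from a center of color $j$ to a mark of color $i$ contribute $\lambda_iM_{ji}/\lambda_j$ in total, and the factor left at the center is $\lambda_j^2/\eta_j$. This proves \eqref{eq:cubes}.

By \eqref{eq:s}, the series $D_i(\lambda_j^2s_j)$ counts the configurations in which the first two marks are on one vertex of color $j$. That vertex is then the center, which gives \eqref{eq:Ds}. Finally, the degree of $W(T)$ in $x_0$ equals its total degree in $x_1,\dots,x_r$, so $\sum_iJ_iD_is_j=0$. Multiplying \eqref{eq:Ds} by $J_i$ and summing over $i$ gives \eqref{eq:eta}.
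\end{proof}

\section{Counting factorizations}\label{sec:count}

\subsection{The WDVV equations}

Lemma~\ref{lem:lorentz} and Proposition~\ref{prop:cubes} combine as follows.

\begin{theorem}\label{thm:wdvv}
For all parameters $q_j$ and $v_j$, the expression
\[
\sum_{i=0}^r\frac{J_i}{\lambda_i^2}\,\Phi_{i_1i_2i}\,\Phi_{i\,i_3i_4}
\]
is symmetric in $i_1,i_2,i_3,i_4$.
\end{theorem}

\begin{proof}
Substitute \eqref{eq:cubes} and use $\sum_iM_{ji}J_iM_{j'i}=J_j\delta_{jj'}$. The expression becomes
\[
\sum_j\frac{J_j}{\lambda_j^2\eta_j^2}\prod_{a=1}^4\lambda_{i_a}M_{ji_a}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rec}]
Take $q_j=1$ and $v_j=-1$ for all $j\ge1$, and let $a\ne b$ be the colors of $A$ and $B$. Compare the index sequences $(a,a,b,b)$ and $(a,b,a,b)$ in Theorem~\ref{thm:wdvv}. Writing subscripts for the derivatives $D_i$, we get
\[
F_{aab}+F_{abb}=\sum_{i=0}^rJ_i\,(F_{aai}F_{bbi}-F_{abi}^2).
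\]
Now extract coefficients using Example~\ref{ex:special}(b). A product of exponential generating functions is a sum over splittings $V=S\sqcup T$. If $V_1,\dots,V_r$ are the parts of $G$, then the sum over $i$ produces the factor $|S||T|-\sum_{i\ge1}|S\cap V_i||T\cap V_i|=e(S,T)$. The other derivatives produce $a_S^2b_T^2-a_Sb_Sa_Tb_T$.
\end{proof}

\begin{example}
Let $G=K_{1,2,2}$, with $|A|=1$ and $|B|=2$. The terms with $|T|=1,2,3,4$ sum to $\frac{15}2$, $8$, $\frac{25}6$, $\frac{16}3$, respectively. Thus $6h(G)=25$ and $\Nid(G)=168000$, as in the table in \cite{LL}.
\end{example}

\subsection{The Tutte polynomial}

From now on $r=1$, $q_1=Q=\nu^2$, and $v_1=v$. We write $\lambda=\lambda_1=\nu/v$ and $y=y_1$. All our series depend only on $x=x_0x_1$, so $D_0$ and $D_1$ both act as $D=x\,d/dx$. Define
\begin{equation}\label{eq:u}
u(y)=1+\sum_{p\ge1}\nu^p\sum_{k_1,\dots,k_p}\frac{\prod_a\omega_{k_a}y^{k_a}}{(k_1+k_2)\cdots(k_{p-1}+k_p)\,k_p},
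\qquad K=\Big(\frac{\omega_ky^k}{k+l}\Big)_{k,l\ge1}.
\end{equation}

\begin{lemma}\label{lem:det}
We have $\tau(\nu,y)=\det(1+\nu K)$ and $u=e^\xi$. Moreover,
\begin{equation}\label{eq:xi}
\xi=2\sum_{p\text{ odd}}\frac{\nu^p}{p}\tr K^p,\qquad
M=\begin{pmatrix}\cosh\xi&\sinh\xi\\ \sinh\xi&\cosh\xi\end{pmatrix}.
\end{equation}
\end{lemma}

\begin{proof}
Modulo any power of $y$, we may truncate $K$ to a finite matrix. Its principal minors are Cauchy determinants, which gives the formula for $\tau$ and hence the one for $\xi$.

Let $\Lambda=\operatorname{diag}(1,2,\dots)$, let $\mathbf w$ be the column vector $(\omega_ky^k)_k$, and let $\mathbf 1$ be the all-ones vector. Then $\Lambda K+K\Lambda=\mathbf w\mathbf 1^{\mathsf T}$ and $u=1+\nu\mathbf 1^{\mathsf T}(1-\nu K)^{-1}\Lambda^{-1}\mathbf w$. By the formula for the determinant of a rank one perturbation,
\[
u\det(1-\nu K)=\det(1-\nu K+\nu\Lambda^{-1}\mathbf w\mathbf 1^{\mathsf T})=\det(1+\nu\Lambda^{-1}K\Lambda)=\det(1+\nu K).
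\]
Finally, the diagonal and off-diagonal entries of $M$ are the even and odd parts of $u$ as a function of $\nu$, and $\xi$ is odd in $\nu$.
\end{proof}

Put $\chi_j=Ds_j$. Equations \eqref{eq:eta} and \eqref{eq:Ds} now read
\begin{equation}\label{eq:chi}
\eta_0=\cosh\xi-\lambda\sinh\xi,\quad \eta_1=\cosh\xi-\lambda^{-1}\sinh\xi,\quad
\chi_0=\frac{\lambda\sinh\xi}{\eta_0},\quad \chi_1=\frac{\sinh\xi}{\lambda\eta_1}.
\end{equation}
From $y=vxe^{s_0+s_1}$, and from \eqref{eq:cubes} for $\Phi_{001}$, we obtain
\begin{equation}\label{eq:param}
D\log y=1+\chi_0+\chi_1=\frac1{\eta_0\eta_1},\qquad D^3F=\frac{\lambda\sinh2\xi}{2\,\eta_0\eta_1}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:tutte}]
We have $\eta_0\eta_1=\cosh2\xi-\frac12(\lambda+\lambda^{-1})\sinh2\xi=1-yR'(y)$. Since $y=vx+O(x^2)$, the first equation of \eqref{eq:param} gives
\begin{equation}\label{eq:x}
x=v^{-1}y\,e^{-R(y)}.
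\end{equation}
Changing variables in a formal residue,
\[
n^3[x^n]F=\operatorname{Res}\frac{D^3F}{x^n}\,\frac{dx}{x}=\operatorname{Res}\frac{\lambda\sinh2\xi}{2x^n}\,\frac{dy}y=\frac{\lambda v^n}{2}\,[y^n]\sinh(2\xi)\,e^{nR}.\qedhere
\]
\end{proof}

\begin{example}\label{ex:three}
From \eqref{eq:xi} we get $\sinh2\xi=\nu\big(2y+8y^2+\frac{81+3Q}{2}y^3+\cdots\big)$. With $b=v+Q/v$, the theorem gives $Z_3=12Qv^2(2b^2+8b+9-Q)$. At $v=-1$ this is $12Q(Q-1)^2+12Q(Q-1)(Q-2)$. Indeed, $12$ of the $24$ factorizations use the edges of a path, and $12$ use those of a triangle.
\end{example}

\subsection{Closed formulas}

We can now prove the formulas conjectured in \cite[Section 5.4]{LL}.

\begin{corollary}
For $n\ge3$,
\begin{gather*}
n!\,h(K_{1,1,n-2})=\frac{(2n-3)!}{(n-2)!^2},\qquad
n!\,h(K_{2,n-2})=n\binom{2n-3}{n-1}-2^{2n-3},\\
h(K_n-e)=n^{n-5}\,\frac{(n-2)(2n-3)}2 .
\end{gather*}
\end{corollary}

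\begin{proof}
For $K_{1,1,n-2}$, take $A$ and $B$ to be the singleton parts. In every nonzero term of Theorem~\ref{thm:rec}, both $G[S]$ and $G[T]$ are stars and $e(S,T)=n-1$. So
\[
2h=(n-1)\sum_k\binom{n-2}{k-1}\frac1{k!\,(n-k)!}=\frac{n-1}{n!}\binom{2n-2}{n-1}.
\]

For $K_{2,b}$, take $|A|=2$ and put $P_b=(b+2)!\,h(K_{2,b})$. In a nonzero term, either $T$ is a single vertex of $B$, or $S$ and $T$ induce stars centered in $A$. Symmetrizing the terms of the second kind gives
\[
P_b=4P_{b-1}+\frac1{2(b+2)}\sum_k\binom bk\binom{b+2}{b+1-k}(b-2k)^2=4P_{b-1}+\binom{2b}{b-1}.
\]
Here we used that the hypergeometric distribution in the sum has mean $b/2$ and variance $b(b+2)/(4(2b+1))$. The solution with $P_0=0$ is $P_b=(b+2)\binom{2b+1}b-2^{2b+1}$.

For $K_n-e$, set $v=-1$ and $y=-t/Q$ in Theorem~\ref{thm:tutte}, and expand in $1/Q$. Since $\tr K^p=O(y^p)$, the terms in Example~\ref{ex:three} suffice to give
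\[
Z_n(Q,-1)=\frac{n!\,(2n-2)!}{n^3}\,Q^n\,[t^{n-1}]\,e^{nt}\Big(1+\frac{(n-4)t+(\frac34-3n)t^2+\frac n4t^3}{Q}+O(Q^{-2})\Big).
\]
The ratio of the coefficients of $Q^{n-1}$ and $Q^n$ is therefore $-(n-1)(7n-6)/(4n)$. The coefficient of $Q^{n-1}$ in a chromatic polynomial is minus the number of distinct edges. By symmetry, a given transposition is thus used by a fraction $(7n-6)/(2n^2)$ of all factorizations. The complementary fraction is $(n-2)(2n-3)/(2n^2)$.
\end{proof}

\section{The phase transition}\label{sec:phase}

In this section we study $\xi$ as an analytic function and deduce Theorem~\ref{thm:phase}. The letters $c$ and $C$ denote positive constants that may change from line to line.

\subsection{The function $\xi$}

Let $\Omega(y)=\sum_k\omega_ky^k$. Writing $1/(k+l)=\int_0^\infty e^{-(k+l)r}dr$, we have
\begin{equation}\label{eq:hankel}
\tr K^p=\int_{(0,\infty)^p}\prod_{i=1}^p\Omega(ye^{-r_{i-1}-r_i})\,dr_1\cdots dr_p\qquad(r_0=r_p).
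\end{equation}
The same integral with $r_0=0$ is the coefficient of $\nu^p$ in $u$.

The series $u$ has positive coefficients; let $y_*$ be its radius of convergence. Put $\kappa=\frac1\pi\arcsin\frac\nu2$ if $\nu\le2$, and $\kappa=1$ if $\nu>2$. For $\nu\le 2$, the next result is an analogue of the short-distance asymptotics of McCoy, Tracy, and Wu \cite{MTW} for Painlev\'e III.

\begin{proposition}\label{prop:u}
As $\eps\to0^+$, we have $u(y_*e^{-\eps})\sim C\eps^{-\kappa}$ if $\nu\ne2$, and $u(y_*e^{-\eps})\sim C\eps^{-1/2}/\log(1/\eps)$ if $\nu=2$.
\end{proposition}

\begin{proof}
By Stirling's formula, $\omega_ke^{-2k}=b_k/(2\pi)$ with $1-\frac1{6k}\le b_k\le1$. For $0<y<e^{-2}$, conjugating $K$ by a diagonal matrix gives a positive semidefinite trace class matrix with positive entries $\sqrt{\omega_k\omega_ly^{k+l}}/(k+l)$. Its largest eigenvalue $N(y)$ is simple. It satisfies $N(ty)\ge tN(y)$ for $t\ge1$, so $N'>0$. By Hilbert's inequality, the matrix $(1/(k+l))$ has norm $\pi$, even after finitely many indices are deleted. Hence $N(y)$ increases from $0$ to $1/2$ as $y$ increases from $0$ to $e^{-2}$.

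\emph{The case $\nu>2$.} There is a point of $(0,e^{-2})$ where $\nu N=1$. This is the first positive zero of $\tau(-\nu,y)$, and it is simple, while $\tau(\nu,y)>0$. So $u$ has a simple pole there, and this point is $y_*$ by Pringsheim's theorem.

For $\nu\le2$, the series for $u$ and $\xi$ converge when $y<e^{-2}$. We prove the stated asymptotics at $y=e^{-2-\eps}$, which also shows that $y_*=e^{-2}$. Write $\Omega(e^{-2-r})=g(r)/(2\pi r)$. The bounds on $b_k$ give
\[
0<g(r)\le\frac r{e^r-1},\qquad 1-g(r)\le Cr^{1/2}.
\]
In \eqref{eq:hankel}, substitute $r_i+\eps/2=e^{X_i}$, and put
\[
L=\log\frac2\eps,\qquad \rho(s)=\frac1{2\pi\cosh(s/2)},\qquad \gamma(b,b')=g(e^b+e^{b'}).
\]
Then $\rho$ is a probability density with $\int e^{\theta s}\rho(s)\,ds=1/\cos\pi\theta$ for $|\operatorname{Re}\theta|<1/2$, and
\[
\tr K^p=2^{-p}\int_{X_i>-L}\prod_{i=1}^p\rho(X_i-X_{i-1})\,\gamma(X_{i-1},X_i)\,dX\qquad(X_0=X_p).
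\]

\emph{The case $\nu<2$.} Splitting the integral according to which $X_i$ is smallest gives
\[
\frac{d\xi}{dL}=2\sum_{p\text{ odd}}\Big(\frac\nu2\Big)^p\int_{X_i>-L}\prod_{i=1}^p\rho(X_i-X_{i-1})\,\gamma(X_{i-1},X_i)\,dX_1\cdots dX_{p-1},
\]
now with $X_0=X_p=-L$. Suppose we replace $\gamma$ by $1$. The integral becomes $\rho^{*p}(0)/p$, since almost every closed walk has exactly one cyclic shift that stays above its starting point. By Fourier inversion, the sum then equals
\[
\frac1\pi\int_{\mathbb R}\artanh\frac{\nu}{2\cosh\pi t}\,dt=\kappa,
\]
where the equality is checked by differentiating in $\nu$.

To bound the error, choose $\theta\in(0,\frac12)$ with $\cos\pi\theta>\nu/2$. We have $1-\prod\gamma\le C\sum_{i<p}e^{\theta X_i}$. Bounding the last factor $\rho$ by its maximum, the error in the $p$th integral is at most $Cp\,e^{-\theta L}(\cos\pi\theta)^{-p}$. Hence $d\xi/dL=\kappa+O(e^{-\theta L})$, and so $u\sim Ce^{\kappa L}$.

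\emph{The case $\nu=2$.} Let $(X_p)$ be a random walk with step density $\rho$, killed during a step from $b$ to $b'$ with probability $1-\gamma(b,b')$. Hitting times below refer to the walk without killing. At each time $p\ge1$ at which it is alive, the walk collects the reward $e^{X_p/2}$. For a walk started at $b$, let $\psi(b)$ be the expected total reward, and let $\psi_L(b)$ be the expected reward before the first time $T^-$ that it is below $-L$. The substitution above, applied to the integrals for $u$, gives $u-1=e^{L/2}\psi_L(-L)$. We must show that $\psi_L(-L)\sim C/L$. We use throughout that $\rho(s)$ is comparable to $e^{-|s|/2}$.

First, $\psi$ is bounded. A step landing at $b'>0$ is fatal with probability at least $c$, and it satisfies $\gamma e^{b'/2}\le C(1-\gamma)$. From a point $b\le0$, the next step is therefore fatal with probability at least $ce^{b/2}$. As the walk dies at most once, the expected rewards collected on both half-lines are bounded. Conditioning on the first step shows that $\psi$ is also continuous.

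Next let $H>0$, start at $b\le-H$, and let $T_H$ be the first time above $-H$. A step from $X_p\le -H$ passes $-H$ with probability at least $ce^{(X_p+H)/2}$, so
\[
\mathbb E\sum_{p<T_H}e^{X_p/2}\le Ce^{-H/2}.
\]
It follows that $\mathbb P(X_{T_H}>-H/2)=O(e^{-H/4})$. We also have $1-\gamma(b,b')\le C(e^{b/2}+e^{b'/2})$ and $\gamma(b,b') e^{b'/2}\le C$. So the probability of dying by time $T_H$ and the expected reward up to that time are $O(e^{-H/4})$ as well. Hence, uniformly in $b\le -H$,
\[
\psi(b)=\mathbb E\,\psi(X_{T_H})+O(e^{-H/4}).
\]
As $b\to-\infty$, the law of $X_{T_H}$ converges, by the renewal theorem for the ladder heights \cite[Chapters XI--XII]{Fe}. Since $H$ is arbitrary, the limit $\psi(-\infty)$ exists. It is positive, because for a fixed large $H$ the walk is alive at time $T_H$ with probability at least $1/2$.

Finally take $H=\sqrt L$. Overshoots have bounded conditional means, so optional stopping gives two gambler's ruin estimates.
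\begin{itemize}
\item From any $b\ge-H$, the walk goes below $-L$ before its next visit to $(0,\infty)$ with probability $O(L^{-1/2})$. Each such visit is fatal with probability at least $c$. Hence $\psi(b)-\psi_L(b)=O(L^{-1/2})$.
\item From $-L$, we have $(L-H+O(1))\,\mathbb P(T_H<T^-)=\mathbb E[-L-X_{T^-};\,T^-<T_H]$. The right side tends to the mean ladder height, so $\mathbb P(T_H<T^-)\sim C/L$.
\end{itemize}
Therefore
\[
\psi_L(-L)=\mathbb E\big[\psi_L(X_{T_H});\ T_H<T^-,\ X_{T_H}\le-H/2\big]+O(e^{-H/4})\sim\psi(-\infty)\,C/L.\qedhere
\]
\end{proof}

When $v<0$ we need $\xi$ on the negative axis, possibly beyond its disk of convergence.

\begin{lemma}\label{lem:neg}
Let $Q\ge2$ and $-1\le v<0$. There is a point $y_c<0$ such that $\xi$ continues analytically along $[y_c,0]$, has positive derivative there, and satisfies $\tanh\xi(y_c)=1/\lambda$.
\end{lemma}

\begin{proof}
For $k\ge1$, deform the contour in $k^k/k!=\frac1{2\pi i}\oint e^{kz}z^{-k-1}dz$ to the curve $z=\theta\cot\theta+i\theta$. This gives the known formula \cite{Bo}
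\[
\frac{k^k}{k!}=\frac1\pi\int_0^\pi\Big(\frac{\sin\theta}\theta\,e^{\theta\cot\theta}\Big)^kd\theta.
\]
Squaring, we get $\omega_k/k=\int t^kd\mu(t)$ for a probability measure $\mu$ on $(0,e^2]$. Thus $\Omega(y)=\int yt(1-yt)^{-2}d\mu(t)$ is analytic off $[e^{-2},\infty)$ and negative for $y<0$.

Let $\mathcal K_y$ be the operator on $L^2(0,\infty)$ with kernel $\Omega(ye^{-r-r'})$. It is Hilbert--Schmidt and analytic in $y$, and for $p\ge2$ the integral in \eqref{eq:hankel} is $\tr\mathcal K_y^p$. Let $(y_-,0]$ be the largest interval on which $\nu\|\mathcal K_y\|<1$. The series \eqref{eq:xi} continues $\xi$ analytically along this interval. After shifting each $r_i$ by $\frac12\log|y|$, every term is the integral of a fixed negative function over a domain that grows with $|y|$. So every term is increasing in $y$. The first term is $\nu\int yt(1-yt)^{-1}d\mu(t)$, which has positive derivative. Hence $\xi'>0$.

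If $y_-=-\infty$, then the first term tends to $-\nu$, so $\lim_{y\to y_-}\xi\le-\nu$. Suppose instead that $y_-$ is finite. The operator $-\nu\mathcal K_{y_-}$ has norm $1$ and a positive kernel. By the Perron--Frobenius theorem, $1$ is an eigenvalue and $-1$ is not. The terms with $p\ge3$ in \eqref{eq:xi} sum to $-2\sum_\beta(\artanh\beta-\beta)$ over the eigenvalues $\beta$ of $-\nu\mathcal K_y$, so $\xi\to-\infty$ as $y\to y_-$. In both cases $y_c$ exists, because $\tanh\nu\ge\tanh\sqrt2>1/\sqrt2\ge1/|\lambda|$.
\end{proof}

\subsection{Away from the critical point}

Assume the hypotheses of Theorem~\ref{thm:phase}. By Proposition~\ref{prop:trees} and \eqref{eq:s}, the series $\lambda^2s_1$ is obtained from $F$ by giving each pair $(f,E)$ the extra weight $\Sigma$, the sum of the squares of its cluster sizes. For $v>0$ this means that
\begin{equation}\label{eq:conn}
\frac{\mathbb E\,\Sigma}{n^2}=\frac{\lambda^2\,[x^n]\chi_1}{[x^n]D^3F}.
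\end{equation}
By symmetry, the left side differs from the probability in Theorem~\ref{thm:phase}(b) by $O(1/n)$.

\begin{lemma}\label{lem:pos}
The series $\chi_1=v^2x+\cdots$ has nonnegative coefficients. If $v>0$, then so does $\chi_0=Qx+\cdots$.
\end{lemma}

\begin{proof}
For $v>0$ all tree weights are positive. For $v<0$, give each cluster one of $Q$ colors uniformly at random, and let $n_j$ be the number of letters of color $j$. The mean of $\sum_j(n_j-n/Q)^2$ is $(1-1/Q)\Sigma$. Now sum over $E$ first, as in Example~\ref{ex:special}(b). Then $(1-1/Q)\lambda^2s_1$ counts factorizations with $Q$-colored letters, weighted by $\sum_j(n_j-n/Q)^2$ and by a power of $1+v\ge0$.
\end{proof}

We use the following case of the strong renewal theorem.

\begin{theorem}[Caravenna--Doney {\cite[Theorem 1.5]{CD}}]\label{thm:srt}
Let $(p_n)_{n\ge1}$ be a probability distribution with $p_1>0$ and $\sum_{k>n}p_k\sim cn^{-1/2}$. Then $[z^n]\,(1-\sum_kp_kz^k)^{-1}\sim Cn^{-1/2}$.
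\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:phase} for $v\ne\sqrt Q$]
From \eqref{eq:chi} and \eqref{eq:param} we get
\begin{equation}\label{eq:renewal}
1-(\lambda^2-1)\chi_1=\frac{\eta_0}{\eta_1},\qquad 1-(\lambda^{-2}-1)\chi_0=\frac{\eta_1}{\eta_0},\qquad D^3F=\frac{\chi_0-\chi_1}{1-\lambda^{-2}}.
\end{equation}

Suppose first that $\lambda^2>1$, which includes the case $v<0$. There is a point $y_c$, of the same sign as $v$, with $\tanh\xi(y_c)=1/\lambda$. This follows from Proposition~\ref{prop:u} for $v>0$ and from Lemma~\ref{lem:neg} for $v<0$. Between $0$ and $y_c$, both $\eta_0$ and $\eta_1$ are positive, except that $\eta_0$ has a simple zero at $y_c$. By \eqref{eq:param} and \eqref{eq:x}, the function $y(x)$ is analytic on $[0,x_c)$, where
\begin{equation}\label{eq:xc}
x_c=v^{-1}y_c\,e^{-R(y_c)},
\end{equation}
and $|y_c-y|\sim C(x_c-x)^{1/2}$.

So $P=(\lambda^2-1)\chi_1$ is analytic on $[0,x_c)$, and $1-P\sim C(x_c-x)^{1/2}$. By Lemma~\ref{lem:pos} and Pringsheim's theorem, the numbers $p_n=x_c^n[x^n]P$ form a probability distribution with $p_1>0$. Its tails are monotone, so Karamata's Tauberian theorem \cite[Section XIII.5]{Fe} gives
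\begin{equation}\label{eq:tail}
\sum_{k>n}p_k\sim cn^{-1/2}.
\end{equation}
In particular $x_c^n[x^n]\chi_1=o(n^{-1/2})$. On the other hand, $1+(1-\lambda^{-2})\chi_0=1/(1-P)$, so Theorem~\ref{thm:srt} gives $x_c^n[x^n]\chi_0\sim Cn^{-1/2}$. By \eqref{eq:renewal}, $n^3[x^n]F\sim Cx_c^{-n}n^{-1/2}$, and \eqref{eq:conn} tends to $0$.

If $\lambda^2<1$, then $v>0$. The same argument applies with the indices $0$ and $1$ exchanged and with $\lambda$ replaced by $1/\lambda$. Now $\chi_0$ is the negligible term, so \eqref{eq:conn} tends to $\lambda^2(\lambda^{-2}-1)=1-Q/v^2$.
\end{proof}

The case $v=-1$ gives information about individual graphs. Let $T_{n,Q}$ be the Tur\'an graph, the complete $Q$-partite graph on $n$ vertices with parts as equal as possible.

\begin{corollary}
Fix an integer $Q\ge2$, and let $x_c$ be given by \eqref{eq:xc} with $v=-1$. Then
\[
\lim_{n\to\infty}\Big(\frac{\Nid(T_{n,Q})}{\Nid(K_n)}\Big)^{1/n}=\frac1{eQx_c}.
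\]
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:phase} and Stirling's formula, it is enough to show that $\Nid(T_{n,Q})=Q^{-n}Z_n(Q,-1)\,e^{o(n)}$. The number $Z_n(Q,-1)$ is the sum of $\Nid(K_{n_1,\dots,n_Q})$ over the $Q^n$ colorings of $[n]$. Keeping only the balanced colorings gives the upper bound.

For the lower bound, \eqref{eq:tail} provides an integer $n'$ between $n-2n^{0.9}$ and $n-n^{0.9}$ with $p_{n'}=O(n^{-1.4})$. By the proof of Lemma~\ref{lem:pos}, the mean of $\sum_j(n_j-n'/Q)^2$ over the properly colored factorizations in $S_{n'}$ is $O(n^{5/2}p_{n'})=O(n^{1.1})$. So for large $n$, at least half of them have $n_j\le\lfloor n/Q\rfloor$ for all $j$. Adding a vertex with at least one neighbor does not decrease $\Nid$, since we can append a new edge twice to any factorization. Hence $Q^{n'}\Nid(T_{n,Q})\ge\frac12Z_{n'}(Q,-1)=Z_n(Q,-1)\,e^{o(n)}$.
\end{proof}

\subsection{At the critical point}

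It remains to treat $\lambda=1$, where the singularity comes from $u$ itself.

\begin{proof}[Proof of Theorem~\ref{thm:phase} for $v=\sqrt Q$]
Here $\eta_0=\eta_1=1/u$, so
\[
\frac{d\log x}{d\log y}=u^{-2},\qquad \chi_1=\frac{u^2-1}2,\qquad D^3F=\frac{u^4-1}4.
\]
As $y$ increases from $0$ to $y_*$, the function $x(y)$ increases to a finite limit $x_c$. We will continue $y(x)$ to a $\Delta$-domain at $x_c$ in the sense of \cite[Chapter VI]{FS}.

The series $y(x)=vxe^{s_0+s_1}$ has positive coefficients and is analytic on $[0,x_c)$. So it converges for $|x|\le x_c$, with $y(x_c)=y_*$ and $|y(x)|<y_*$ at every other point of this disk. The series $1/u$ is obtained from \eqref{eq:u} by changing the sign of $\nu$, so both $u$ and $1/u$ are analytic for $|y|<y_*$. Thus $x(y)$ is analytic there with nonzero derivative. It follows that $y(x)$ continues analytically across every point $x\ne x_c$ of the circle $|x|=x_c$.

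Near $x_c$, write $y=y_*e^{-\eps}$, and let $U(\eps)$ be the asymptotic expression in Proposition~\ref{prop:u}. Since $|u(y)|\le u(|y|)$, the ratio $u/U$ is bounded near $0$ in each sector $|\arg\eps|\le\theta<\pi/2$. It tends to $1$ along the real axis, so by Vitali's theorem it tends to $1$ uniformly in each such sector. There we have
\[
\delta:=\log\frac{x_c}x=\int_0^\eps u^{-2}\,d\eps\sim\frac{\eps\,U(\eps)^{-2}}{1+2\kappa}.
\]
Consequently $d\log\delta/d\log\eps\to1+2\kappa$ and $\arg\delta=(1+2\kappa)\arg\eps+o(1)$.

Choose $\theta<\pi/2$ with $\pi/2<(1+2\kappa)\theta<\pi$. The small values of $\eps$ in this sector form a convex half-strip in the variable $\log\eps$. On it the derivative of $\log\delta$ has positive real part, so $\log\delta$ is injective. By the estimate for $\arg\delta$, the image contains all small $\delta$ with $|\arg\delta|\le\theta'$, for some $\theta'>\pi/2$. This gives the continuation to a $\Delta$-domain.

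In that domain $\delta\sim1-x/x_c$ as $x\to x_c$, and
\[
u^2\sim C\delta^{-2\kappa/(1+2\kappa)}\quad(\nu\ne2),\qquad u^2\sim \frac{C\,\delta^{-1/2}}{\log(1/\delta)}\quad(\nu=2).
\]
By the transfer theorems \cite[Theorems VI.1--VI.3]{FS}, a function analytic in a $\Delta$-domain and asymptotic to $\delta^{-\alpha}(\log1/\delta)^\beta$, with $\alpha>0$, has $n$th coefficient asymptotic to $x_c^{-n}n^{\alpha-1}(\log n)^\beta/\Gamma(\alpha)$. Applying this to $D^3F$ gives
\[
n^3x_c^n[x^n]F\sim Cn^{(2\kappa-1)/(2\kappa+1)}\quad(\nu\ne2),\qquad n^3x_c^n[x^n]F\sim C(\log n)^{-2}\quad(\nu=2).
\]
This is part (a). Applying it to $\chi_1$ shows that \eqref{eq:conn} tends to $0$, which is part (b).
\end{proof}

\section{Conclusion}\label{sec:concl}

We end with three questions that these results leave open.

\subsection{Geometry at the critical point}
In the proof of Proposition~\ref{prop:trees}, suppose that $\sigma$ has $c$ cycles and that there are $\ell$ clusters. Then $|E|=n+c-2\ell$, so
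\[
Z_n(\nu^2,\nu)=\nu^n\sum_f\sum_{k=0}^{2n-2}\binom{2n-2}k\,\nu^{\#\text{cycles of }t_1\cdots t_k}.
\]
The critical model thus weights a rational function by the number of components of the preimage of a circle that separates its critical values into two groups. What does a large random function of this kind look like? For $\nu>2$, the exponent $-8/3$ is that of unrooted trees with a $3/2$-stable scaling limit, which suggests a candidate for the limit of the cluster tree.

\subsection{Other graphs and cycle types}
Our argument needs each vertex of the tree to carry a single Hurwitz number. For a general cograph, or for a product other than the identity, double Hurwitz numbers appear instead, and we do not know a replacement for Theorem~\ref{thm:wdvv}.

\subsection{Curve counting}
Our proof of the WDVV equations is combinatorial. It would be good to have a moduli space of curves that explains them. Such a space might also show whether Givental's higher genus potentials \cite{Gi} count the nonminimal factorizations supported on complete multipartite graphs.

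\end{document}
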